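\documentclass[12pt,a4paper]{amsart}
\usepackage{mathrsfs,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\numberwithin{equation}{section}

\begin{document}

\title[Classification of MNCs and the Cauchy problem]
{Classification of convex measures of noncompactness and the Cauchy problem in B-convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the convex measures of noncompactness on a Banach space $X$. They correspond one-to-one to a class of penalty functions on the positive Radon measures of an explicit compact space $K$, and the regular ones are weighted supremum norms over $K$. We also find the optimal Lipschitz constant in the representation theorem of Chen and Cheng. As an application, we prove that $X$ is B-convex if and only if the problem $x'=f(t,x)$, $x(0)=x_0$, is solvable whenever $f$ is bounded, continuous and satisfies a Kamke condition for some convex measure of noncompactness. Thus uniform continuity can be removed from the theorems of Bana\'s--Goebel and Chen--Cheng exactly in the B-convex spaces. For Kuratowski's measure, we show that the factor $2$ in the classical existence theorem is optimal in every space containing $c_0$.
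\end{abstract}

\maketitle

\section{Introduction}

This paper has three aims: (1) to turn the representation theorem of Chen and Cheng \cite{cc} for convex measures of noncompactness (MNCs) into a classification with optimal constants; (2) to determine what remains of the associated integral inequality when its measurability hypothesis is dropped; and (3) to determine the spaces in which the associated existence theorem holds for merely continuous vector fields.

Throughout, $X$ is an infinite dimensional real Banach space with closed unit ball $B_X$, and $\B$ is the family of its nonempty bounded subsets. We write $\co B$ for the convex hull of $B\in\B$ and put $\sigma_B(x^*)=\sup_{x\in B}\langle x^*,x\rangle$. For a compact space $K$, $M^+(K)$ is the cone of positive Radon measures on $K$, and $\nu(h)=\int h\,d\nu$.

Our results fall into three parts.

{\bf Part I. Classification of convex MNCs} (Theorems \ref{main} and \ref{sharp}). We construct a compact space $K$ and an order preserving affine map $\T:\B\to C(K)^+$ such that
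\[
\mu(B)=\max_{\nu\in M^+(K)}\big\{\nu(\T B)-\pi(\nu)\big\}
\]
is a bijection between the convex MNCs $\mu$ and an explicit class of functions $\pi$. Every regular MNC has the form $\mu(B)=\max_K\rho\,\T B$ for a weight $\rho$. Moreover, $\mu=\Phi\circ\T$ for an increasing convex function $\Phi$ on all of $C(K)$ which is Lipschitzian on the ball of radius $r$ with the constant
\begin{equation}\label{L}
L_\mu(r)=\inf_{s>0}\frac{\mu\big((r+s)B_X\big)}{s}.
\end{equation}
This constant is optimal in every $X$, for every $r>0$ and every prescribed function $t\mapsto\mu(tB_X)$.

{\bf Part II. An integral inequality without set-valued measurability} (Theorems \ref{integral} and \ref{equiv}). Let $X$ be B-convex, and let $(g_n)$ be an integrably bounded sequence in $L_1([0,1],X)$. For every convex MNC $\mu$ there is an infinite $J\subset\N$ such that
\begin{equation}\label{intro-int}
\mu\Big\{\int_0^1g_n(s)\,ds:n\in J\Big\}\le\underline{\int_0^1}\mu\{g_n(s):n\in\N\}\,ds,
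\end{equation}
with a lower integral on the right. This property characterizes B-convexity. There is no $X$ in which $J=\N$ always works.

{\bf Part III. The Cauchy problem} (Theorems \ref{exist}, \ref{equiv} and \ref{kur}). Consider
\begin{equation}\label{cp}
x'(t)=f(t,x(t)),\quad 0\le t\le a,\qquad x(0)=x_0,
\end{equation}
where $f$ is bounded and continuous and, for a Kamke function $w$,
\begin{equation}\label{kamke}
\mu(f(t,B))\le w(t,\mu(B)).
\end{equation}
If $X$ is B-convex, then \eqref{cp} has a solution on $[0,a]$, whatever the convex MNC $\mu$. In every other space, local solvability fails for some regular $\mu$ and some such $f$. If $X$ contains $c_0$, $\mu$ is Kuratowski's MNC and $w(t,u)=cu/t$, then \eqref{kamke} guarantees a solution if and only if $c\le1/2$.

\medskip
The two classical MNCs are Kuratowski's $\alpha(B)$, the infimum of those $d$ for which finitely many sets of diameter at most $d$ cover $B$, and the Hausdorff MNC $\beta(B)$, defined in the same way with balls of radius $d$. The axiomatic theory is developed in \cite{bg}. We use the axioms of \cite{cc}, but leave the kernel unspecified at first.

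\begin{definition}
A function $\mu:\B\to[0,\infty)$ is a \emph{convex premeasure} if

(1) $\mu(B)=0$ whenever $B$ is relatively compact;

(2) $\mu(A)\le\mu(B)$ whenever $A\subset B$;

(3) $\mu(\co B)=\mu(B)$;

(4) $\mu(tA+(1-t)B)\le t\mu(A)+(1-t)\mu(B)$ for $0\le t\le1$.

\noindent It is a \emph{convex MNC} if it vanishes only on relatively compact sets. A convex premeasure is \emph{sublinear} if $\mu(tB)=t\mu(B)$ for $t\ge0$, \emph{symmetric} if $\mu(-B)=\mu(B)$, \emph{maxitive} if $\mu(A\cup B)=\mu(A)\vee\mu(B)$, and \emph{regular} if it has all three properties.
\end{definition}

The convex measures of non-weak compactness, and all the other generalized measures of \cite{cc}, are convex premeasures. Theorems \ref{main} and \ref{integral} cover them as well.

\begin{definition}
Let $w:(0,a]\times[0,\infty)\to[0,\infty)$ be measurable in $t$ and continuous in $u$, with $w(t,0)=0$. It is a \emph{Kamke function} if $u=0$ is the only continuous $u:[0,a]\to[0,\infty)$ such that $u(t)=o(t)$ as $t\to0$ and $u(t)\le\int_0^tw(s,u(s))\,ds$ for all $t$.
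\end{definition}

Both $w(t,u)=u$ and Nagumo's function $w(t,u)=u/t$ are examples. For the latter, consider a point where $u(t)/t$ is largest.

The closest earlier work is \cite{cc}, which builds on \cite{ccs}. Its Theorem 3.11 factors each convex MNC through an increasing convex function on a cone in some $C(K)$, with the Lipschitz constant $\mu((1+r)B_X)$. This is the value at $s=1$ in \eqref{L}. Its Theorem 3.12 writes sublinear MNCs as suprema of positive functionals, and \cite[Th.~5.5]{ccs} constructs MNCs from such functionals. The use of support functions goes back to H\"ormander \cite{ho}. Penalty functions are borrowed from the theory of convex risk measures \cite{fs,ckt}.

Existence for \eqref{cp} with uniformly continuous $f$ was proved by Goebel and Rzymowski \cite{gr} for a classical MNC, by Bana\'s and Goebel \cite{bg} for sublinear MNCs, and in \cite[Th.~7.3]{cc} for convex MNCs, on $[0,\min\{1,a\}]$. The last result rests on \eqref{intro-int} with $J=\N$, proved there under the assumption that $s\mapsto\sigma_{\{g_n(s)\}}$ is strongly measurable. Without such assumptions, the results known to us concern particular measures and those equivalent to them. M\"onch and von Harten \cite{mh} treat $\beta$ in weakly compactly generated spaces; see also \cite{ks}. In arbitrary spaces, Heinz \cite{he} proved that
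\begin{equation}\label{heinz}
\alpha\Big\{\int g_n(s)\,ds:n\in\N\Big\}\le2\int\alpha\{g_n(s):n\in\N\}\,ds
\end{equation}
for integrably bounded sequences of strongly measurable functions. This yields existence for $\mu=\alpha$ when $2w$ is a Kamke function. Heinz also gave examples showing that the factor cannot simply be omitted from inequalities of this type. Theorem \ref{kur} shows that it cannot be lowered in the existence theorem either, whatever the method of proof. General MNCs cannot be handled by comparison with $\alpha$, since they need not be equivalent to it \cite{mn}.

\section{Preliminaries}

In this section we construct $K$ and $\T$, and recall what we need about B-convexity.

Identify each $x^*\in X^*$ of norm one with the point $(\sigma_B(x^*))_{B\in\B}$ of the product $\R^{\B}$. The closure $\Sigma$ of these points is compact by Tychonoff's theorem.

\begin{definition}
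Put $K=\{k\in\Sigma:k(\{x\})=0\text{ for all }x\in X\}$. Define $\T:\B\to C(K)$ by $\T B(k)=k(B)$, and let $V=\T(\B)$.
\end{definition}

Thus $K$ is compact and consists of the limits of support functions along weak$^*$ null nets in the dual unit sphere. Such nets exist, so $K\neq\emptyset$. The rules for support functions pass to the limit: for $s,t\ge0$,
\[
\T(sA+tB)=s\T A+t\T B,\qquad \T(A\cup B)=\T A\vee\T B,
\]
\[
\T(\co B)=\T B,\qquad \T B_X=1.
\]
Hence $\T$ is order preserving and $V$ is a convex cone in $C(K)^+$. Also, $\T$ vanishes on finite sets, and therefore on relatively compact sets. The space $V-V$ is a sublattice which contains $1$ and separates points, so it is dense in $C(K)$.

\begin{lemma}\label{order}
Let $A,B\in\B$ and $r\ge0$. Then $\T A\le\T B+r$ if and only if for each $\eps>0$ there is a finite set $F\subset X$ with
\begin{equation}\label{incl}
A\subset\co B+\co F+(r+\eps)B_X.
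\end{equation}
In particular, $\|\T A\|=\beta(A)$.
\end{lemma}

\begin{proof}
Sufficiency follows by applying $\T$ to \eqref{incl}. Conversely, suppose that for some $\eps>0$ the inclusion fails for every nonempty finite symmetric $F$. Its right side is convex with nonempty interior. So there is $x_F^*$ of norm one with
\[
\sigma_A(x_F^*)\ge\sigma_B(x_F^*)+\max_{x\in F}|\langle x_F^*,x\rangle|+r+\eps.
\]
Direct the sets $F$ by inclusion, and let $k\in\Sigma$ be a cluster point of $(x_F^*)$. The linear function $x\mapsto k(\{x\})$ is bounded on all of $X$ by $k(A)-k(B)$, so it is zero. Thus $k\in K$ and $k(A)\ge k(B)+r+\eps$.

For the last assertion take $B=\{0\}$ and note that $\co F$ is compact.
\end{proof}

\begin{remark}
In \cite{cc} the map $\T$ comes from the quotient $E_{\mathscr C}/E_{\mathscr K}$. Here $E_{\mathscr C}$ and $E_{\mathscr K}$ are the uniformly closed spans of the support functions, restricted to $B_{X^*}$, of bounded and of compact sets. That construction uses the assertion that $E_{\mathscr K}$ is a lattice ideal \cite[Th.~2.6]{cc}, which is not correct. In $\ell_2$, let
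\[
h(y)=\sigma_{B_X\cup\{2e_1\}}(y)-\sigma_{B_X}(y)=(2y_1-\|y\|)^+.
\]
Then $0\le h\le\sigma_{\{0,2e_1\}}$, but $h(e_1/2)=1/2$ and $h((e_1+\sqrt3e_n)/2)=0$ for $n>1$. So $h$ is not weak$^*$ continuous, whereas every member of $E_{\mathscr K}$ is.

For this reason we use no result of \cite{cc,ccs}. Each $k\in K$ defines a functional of norm one on $E_{\mathscr C}$ which annihilates $E_{\mathscr K}$. Hence $\|\T A-\T B\|$ is at most the quotient norm of $\sigma_A-\sigma_B$, and our Lipschitz estimates imply those for the quotient norm.
\end{remark}

The space $X$ is \emph{B-convex} unless for every $j$ it contains vectors $e_1,\dots,e_j$ with
\begin{equation}\label{l1}
\frac12\sum_i|a_i|\le\Big\|\sum_ia_ie_i\Big\|\le\sum_i|a_i|\qquad(a_i\in\R).
\end{equation}
All uniformly convex spaces are B-convex. By Pisier's theorem \cite{pi}, $X$ is B-convex if and only if it has type $p$ for some $p>1$. In that case there is $C$ such that
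\begin{equation}\label{type}
\mathbb E\Big\|\sum_i\xi_i\Big\|^p\le C^p\sum_i\mathbb E\|\xi_i\|^p
\end{equation}
for all finite families of independent, centered, bounded, strongly measurable random vectors $\xi_i$ \cite[Prop.~9.11]{lt}.

\section{Classification of convex measures of noncompactness}

In this section we prove the results of Part I. In the two lemmas, $\mu$ is a convex premeasure.

\begin{lemma}\label{mono}
If $\T A\le\T B$, then $\mu(A)\le\mu(B)$. In particular, $\mu$ takes the same value on sets which differ by finitely many points.
\end{lemma}

\begin{proof}
We may assume that $B$ is convex. For $0<\eps<1/2$, Lemma \ref{order} gives a compact set $C$ with $A\subset B+C+\eps B_X$. Hence
\[
\mu(A)\le(1-2\eps)\,\mu\Big(\frac{B}{1-2\eps}\Big)+\eps\,\mu\Big(\frac C\eps\Big)+\eps\,\mu(B_X).
\]
The middle term is zero. The function $t\mapsto\mu(tB)$ is finite and convex on $(0,\infty)$, hence continuous. Let $\eps\to0$.
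\end{proof}

\begin{lemma}\label{ext}
The function $\Phi(h)=\inf\{\mu(B):\T B\ge h\}$ is increasing, convex and continuous on $C(K)$, and $\Phi\circ\T=\mu$. For each $h\in C(K)$ there is $\nu\in M^+(K)$ such that $\|\nu\|\le L_\mu(\|h\|)$ and
\begin{equation}\label{subgr}
\Phi(g)\ge\Phi(h)+\nu(g-h)\qquad(g\in C(K)).
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\Phi$ is increasing. It is convex because $\mu$ is convex and $\T$ is affine, and $\Phi\circ\T=\mu$ by Lemma \ref{mono}. Since $0\le\Phi(h)\le\mu(\|h\|B_X)$, it is continuous and has a subgradient $\nu$ at each $h$. Taking $g\le h$ in \eqref{subgr} shows that $\nu\ge0$. Taking $g=h+s$ gives
\[
s\|\nu\|\le\Phi(h+s)\le\mu\big((\|h\|+s)B_X\big)\qquad(s>0).\qedhere
\]
\end{proof}

For $\nu,\nu'\in M^+(K)$, write $\nu\prec\nu'$ if $\nu(h)\le\nu'(h)$ for all $h\in V$.

\begin{definition}
A \emph{penalty} is a convex, weak$^*$ lower semicontinuous, $\prec$-increasing function $\pi:M^+(K)\to[0,\infty]$ such that $\pi(0)=0$ and $\sup_\nu\{t\|\nu\|-\pi(\nu)\}<\infty$ for every $t>0$.
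\end{definition}

We can now prove the main result of the section.

\begin{theorem}\label{main}
i) The formulas
\begin{align}
\mu(B)&=\sup_{\nu\in M^+(K)}\{\nu(\T B)-\pi(\nu)\},\label{mu}\\
\pi(\nu)&=\sup_{B\in\B}\{\nu(\T B)-\mu(B)\}\label{pi}
\end{align}
define mutually inverse bijections between the penalties and the convex premeasures on $X$. The supremum in \eqref{mu} is attained. The convex MNCs correspond to those $\pi$ for which every nonzero $h\in V$ satisfies $\nu(h)>\pi(\nu)$ for some $\nu$. The symmetric premeasures correspond to those $\pi$ which are invariant under the involution $k\mapsto\check k$ of $K$, where $\check k(B)=k(-B)$.

ii) The formula $\mu(B)=\max_{\nu\in M}\nu(\T B)$ is a bijection between the sublinear premeasures and the nonempty weak$^*$ compact convex sets $M\subset M^+(K)$ such that $\nu\prec\nu'\in M$ implies $\nu\in M$.

iii) A function $\mu$ is a sublinear maxitive premeasure if and only if
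\[
\mu(B)=\max_{k\in K}\rho(k)\,\T B(k)\qquad(B\in\B)
\]
for an upper semicontinuous $\rho:K\to[0,\infty)$. The regular MNCs are exactly the functions obtained from weights such that $\rho(\check k)=\rho(k)$ for all $k$ and $\rho h\ne0$ for all nonzero $h\in V$.

iv) For every convex premeasure $\mu$, the function $\Phi$ of Lemma \ref{ext} is $L_\mu(r)$-Lipschitzian on $rB_{C(K)}$. Moreover, if $\beta(A)\le r$, then
\begin{equation}\label{lip}
\mu(A)\le\mu(B)+L_\mu(r)\,\|(\T A-\T B)^+\|\qquad\text{for all }B\in\B.
\end{equation}
\end{theorem}

\begin{proof}
i) Let $\mu$ be a convex premeasure, and define $\pi$ by \eqref{pi}. It is convex, weak$^*$ lower semicontinuous and $\prec$-increasing. The choices $B=\{0\}$ and $B=tB_X$ give $\pi\ge0$ and the growth condition, and clearly $\pi(0)=0$. By definition, $\mu(B)\ge\nu(\T B)-\pi(\nu)$ for all $\nu$. If $\nu$ is the subgradient at $h=\T B$ from Lemma \ref{ext}, then \eqref{subgr} says that the supremum in \eqref{pi} is attained at $B$. So \eqref{mu} holds and is attained at $\nu$.

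Conversely, let $\pi$ be a penalty, extended by $+\infty$ to $C(K)^*$, and put $H(h)=\sup_\nu\{\nu(h)-\pi(\nu)\}$. Then $H$ is nonnegative, increasing, convex and bounded on bounded sets, hence continuous, and $H(0)=0$. Thus $\mu=H\circ\T$ is a convex premeasure. Let $\pi'$ be its penalty \eqref{pi}. Clearly $\pi'\le\pi$.

Suppose that $\gamma=\pi'(\nu_0)<\infty$. Then $\nu_0-\gamma\le H$ on the convex set $V$. Separating the strict epigraph of $H$ from the graph of $(\nu_0-\gamma)|_V$, we obtain $\nu\in C(K)^*$ and $b\in\R$ with
\[
\nu-b\le H\ \text{ on }C(K),\qquad \nu_0-\gamma\le\nu-b\ \text{ on }V.
\]
By the Fenchel--Moreau theorem, the first inequality gives $\pi(\nu)\le b$, and in particular $\nu\ge0$. Since $V$ is a cone, the second gives $b\le\gamma$ and $\nu_0\prec\nu$. Hence $\pi(\nu_0)\le\pi(\nu)\le\gamma$, and $\pi'=\pi$.

The last two assertions follow from \eqref{mu}, \eqref{pi} and $\|\T B\|=\beta(B)$.

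ii) If $\mu$ is sublinear, replacing $B$ by $tB$ in \eqref{pi} shows that $\pi$ takes only the values $0$ and $\infty$. Conversely, such a penalty gives a sublinear $\mu$. The zero sets of these penalties are exactly the sets $M$ described.

iii) Each such weight gives a sublinear maxitive premeasure. Conversely, let $\mu$ be sublinear and maxitive, and put
\[
\rho(k)=\max\{s\ge0:sk(A)\le\mu(A)\text{ for all }A\in\B\}.
\]
The admissible pairs $(s,k)$ form a closed subset of $[0,\mu(B_X)]\times K$, so $\rho$ is upper semicontinuous. By definition, $\rho\,\T B\le\mu(B)$.

For the reverse inequality we may assume that $\mu(B)=1$. The family $\mathscr A=\{A:\mu(A)<1\}$ is closed under finite unions. For $A\in\mathscr A$, the closed set $\{k:k(A)\le k(B)\}$ is nonempty by Lemma \ref{mono}. These sets therefore have the finite intersection property, and some $k$ lies in all of them. Small balls belong to $\mathscr A$, so $k(B)>0$. By homogeneity, $k(A)\le k(B)\mu(A)$ for all $A\in\B$. Hence $\rho(k)k(B)\ge1$.

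This $\rho$ is invariant under the involution when $\mu$ is symmetric, and the assertion about regular MNCs follows.

iv) By \eqref{subgr}, $\Phi(h)-\Phi(g)\le L_\mu(r)\|(h-g)^+\|$ whenever $\|h\|\le r$.
\end{proof}

The next theorem shows that \eqref{L} cannot be improved.

\begin{theorem}\label{sharp}
Let $\varphi:[0,\infty)\to[0,\infty)$ be convex and vanish exactly at $0$. Let $r>0$ and $0<\ell<L:=\inf_{s>0}\varphi(r+s)/s$. There is a convex MNC $\mu$ on $X$ with $\mu(tB_X)=\varphi(t)$ for all $t\ge0$, such that the Lipschitz constant of $\Phi$ on $V\cap rB_{C(K)}$ is at least $\ell$.
\end{theorem}

\begin{proof}
Take a closed subspace $Y$ of infinite dimension and infinite codimension, and put $A=B_Y/\beta(B_Y)$. A weak$^*$ null net in the unit sphere of $Y^\perp$ gives $k_0\in K$ with $k_0(A)=0$. Lemma \ref{order} gives $k_1\in K$ with $k_1(A)=1$.

Choose $r_0\in(0,r)$ with $\ell(r-r_0)\le(1-\ell/L)\varphi(r_0)$. Since $\ell(t-r)\le(\ell/L)\varphi(t)$ and $\varphi$ is increasing, we have $\ell(t-r_0)^+\le\varphi(t)$ for all $t\ge0$. Choose $\eps\in(0,1)$ with $\eps\varphi(r)<\ell(r-r_0)$, and put
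\[
\mu(B)=\max\big\{\varphi(k_0(B)),\ \ell\,(k_1(B)-r_0)^+,\ \eps\varphi(\beta(B))\big\}.
\]
This is a convex MNC with $\mu(tB_X)=\varphi(t)$. For $t$ near $r$ we have $\Phi(t\T A)=\mu(tA)=\ell(t-r_0)$, while $\|\T A\|=1$.
\end{proof}

\begin{remark}
If $\mu(tB_X)=t^2$, then $L_\mu(r)=4r$, while the constant of \cite[Th.~3.11]{cc} is $(1+r)^2$. If $\mu$ is sublinear, then $L_\mu(r)=\mu(B_X)$. Note that the constant in \eqref{lip} does not depend on the size of $B$. This is used in the next section.
\end{remark}

\section{Applications to an integral inequality}

In this section we prove the inequality of Part II. The lower integral of a nonnegative function is the largest integral of a measurable minorant.

\begin{definition}
A convex premeasure $\mu$ has the \emph{subsequence property} if the following holds. Let $I$ be a compact interval of length $\tau>0$, and let $g_n:I\to X$ be strongly measurable with $\|g_n\|\le\psi$ for an integrable $\psi:I\to[0,\infty)$. Put $G(s)=\{g_n(s):n\in\N\}$. Then there is an infinite $J\subset\N$ with
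\begin{equation}\label{ineq}
\mu\Big\{\int_Ig_n(s)\,ds:n\in J\Big\}\le\frac1\tau\,\underline{\int_I}\mu\big(\tau G(s)\big)\,ds.
\end{equation}
\end{definition}

If $\tau\le1$, or if $\mu$ is sublinear, the right side is at most the lower integral of $\mu(G(s))$.

We shall approximate the integrals by random Riemann sums, as in Maurey's empirical method. The connection between B-convexity and the law of large numbers is due to Beck \cite{be}.

\begin{theorem}\label{integral}
On a B-convex space, every convex premeasure has the subsequence property.
\end{theorem}

\begin{proof}
After an affine change of variable and multiplication of $g_n$ by $\tau$, we may assume that $I=[0,1]$. Put $z_n=\int g_n$, $Z_J=\{z_n:n\in J\}$ and $r=\int\psi$. We may assume that the right side $\gamma$ of \eqref{ineq} is finite. Choose a measurable $\phi$ with $0\le\phi(s)\le\mu(G(s))$ and $\int\phi=\gamma$.

We claim that for each $\eps>0$, every infinite $J\subset\N$ has an infinite subset $J'$ with
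\begin{equation}\label{claim}
\mu(Z_{J'})\le\gamma+2\eps+L_\mu(r)\eps.
\end{equation}

The set $E=\{s:\mu(G(s))\le\phi(s)+\eps\}$ meets every measurable set of positive measure, since otherwise $\phi$ could be increased. By Fubini's theorem and induction, $E^m$ meets every measurable subset of $I^m$ of positive measure.

Let $s_1,\dots,s_m$ be independent and uniformly distributed on $I$. Split $g_n$ into its parts on $\{\psi\le R\}$ and $\{\psi>R\}$, and apply \eqref{type} to the first part. This gives
\[
\mathbb E\Big\|\frac1m\sum_{i=1}^mg_n(s_i)-z_n\Big\|\le2CR\,m^{1/p-1}+2\int_{\{\psi>R\}}\psi .
\]
So the left side tends to $0$ as $m\to\infty$, uniformly in $n$. By Markov's inequality and the weak law of large numbers for $\phi$, we can fix $m$ such that each of the sets
\[
S_n=\Big\{s\in I^m:\Big\|\frac1m\sum_ig_n(s_i)-z_n\Big\|\le\eps,\quad\frac1m\sum_i\phi(s_i)\le\gamma+\eps\Big\}
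\]
has measure at least $1/2$. The points which lie in $S_n$ for infinitely many $n\in J$ then form a set of measure at least $1/2$. Choose such a point $s$ in $E^m$, and put
\[
J'=\{n\in J:s\in S_n\},\qquad A=\frac1m\sum_iG(s_i).
\]
By convexity, $\mu(A)\le\gamma+2\eps$. Also $Z_{J'}\subset A+\eps B_X$ and $\beta(Z_{J'})\le r$. So \eqref{lip} yields \eqref{claim}.

Applying the claim with $\eps=1/l$, we obtain sets $J_1\supset J_2\supset\cdots$. Take an infinite $J$ such that each $J\setminus J_l$ is finite. By Lemma \ref{mono}, $\mu(Z_J)\le\mu(Z_{J_l})$ for all $l$. Hence $\mu(Z_J)\le\gamma$.
\end{proof}

Two of our examples use the following construction. Suppose that to each finite $S\subset[0,1]$ we assign a closed subspace $X_S$, increasing with $S$. Let $Q_S:X\to X/X_S$ be the quotient map, and put
\begin{equation}\label{lambda}
\lambda(B)=\inf_S\beta(Q_SB).
\end{equation}
As the limit of a decreasing net of regular premeasures, $\lambda$ is a regular premeasure. It vanishes on the bounded subsets of each $X_S$, and $\max\{\lambda,\eps\beta\}$ is a regular MNC for every $\eps>0$.

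\begin{remark}
In no space $X$ can we always take $J=\N$, even if a constant factor independent of $\mu$ is allowed. Let $(e_n)$ be a normalized basic sequence whose coefficient functionals have norm at most $C$. Let $(a_n)$ list the continuous piecewise linear functions $[0,1]\to[0,1]$ with rational vertices and integral at least $1/2$. Put $g_n=a_ne_n$ and $X_S=\overline{\operatorname{span}}\bigcup_{s\in S}G(s)$.

Infinitely many $a_n$ vanish on a given finite $S$, and the corresponding vectors $Q_S\int g_n$ are $1/(2C)$-separated. Thus $\mu=\max\{\lambda,\eps\beta\}$ satisfies $\mu\{\int g_n:n\in\N\}\ge1/(4C)$, although $\mu(G(s))\le\eps$ for all $s$.
\end{remark}

\section{Solvability of the Cauchy problem}

In this section we show that the subsequence property is enough for existence. A solution of \eqref{cp} is a continuous function with $x(t)=x_0+\int_0^tf(s,x(s))\,ds$. It is of class $C^1$ when $f$ is continuous.

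\begin{theorem}\label{exist}
Let $\mu$ be a convex MNC with the subsequence property, for instance any convex MNC on a B-convex space. Let $w$ be a Kamke function and $U=x_0+rB_X$. Suppose that $f:[0,a]\times U\to X$ satisfies:

i) $f$ is strongly measurable in $t$, continuous in $x$, and jointly continuous at $(0,x_0)$;

ii) $\|f\|\le\xi$, where $a\xi\le r$;

iii) for each nonempty $B\subset U$, \eqref{kamke} holds for almost every $t$.

\noindent Then \eqref{cp} has a solution on $[0,a]$.
\end{theorem}

\begin{proof}
Define the Tonelli approximations step by step through
\[
x_n(t)=x_0+\int_0^{(t-1/n)^+}g_n(s)\,ds,\qquad g_n(s)=f(s,x_n(s)).
\]
They are $\xi$-Lipschitzian with values in $U$, and
\begin{equation}\label{tonelli}
\Big\|x_n(t)-x_0-\int_0^tg_n(s)\,ds\Big\|\le\xi/n.
\end{equation}
For infinite $J\subset\N$, put $A_J(t)=\{x_n(t):n\in J\}$ and $u_J(t)=\mu(A_J(t))$. By \eqref{lip}, $u_J$ is continuous. By Lemma \ref{mono}, $u_{J'}\le u_J$ whenever $J'\setminus J$ is finite.

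We first choose $J$ so that no further subsequence can lower $u_J$. Let $J_1=\N$. Choose an infinite $J_{l+1}\subset J_l$ for which $\int_0^au_{J_{l+1}}$ is within $1/l$ of the infimum of $\int_0^au_{J'}$ over the infinite sets $J'\subset J_l$. Let $J$ be infinite with each $J\setminus J_l$ finite. For infinite $J'\subset J$ and every $l$,
\[
\int u_{J'}=\int u_{J'\cap J_l}\ge\int u_{J_{l+1}}-\frac1l\ge\int u_J-\frac1l.
\]
Since $u_{J'}\le u_J$ and both are continuous,
\begin{equation}\label{stable}
u_{J'}=u_J=:u\qquad\text{for all infinite }J'\subset J.
\end{equation}

Let $\eta(t)$ be the supremum of $\|f(s,x)-f(0,x_0)\|$ over $s\le t$ and $\|x-x_0\|\le\xi t$. The set $A_J(t)$ lies within distance $t\eta(t)$ of a line segment. So $u(t)\le t\eta(t)\mu(B_X)$ for small $t$, and $u(t)=o(t)$.

Next, outside one null set, \eqref{kamke} holds for all the sets $B=(A_J(q)+\eps B_X)\cap U$ with rational $q\in[0,a]$ and rational $\eps>0$. If $\xi|s-q|\le\eps$, then $A_J(s)\subset B\subset A_J(s)+2\eps B_X$. Letting $\eps\to0$, and using \eqref{lip} and the continuity of $w(s,\cdot)$, we get
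\begin{equation}\label{ae}
\mu\{g_n(s):n\in J\}\le w(s,u(s))\qquad\text{for almost every }s.
\end{equation}

Suppose that $u=0$ on $[0,b]$ for some $b<a$, as is the case for $b=0$. Let $b<t\le b':=\min\{b+1,a\}$. The set $A_J(b)$ is relatively compact. By \eqref{tonelli}, so is $\{x_n(t)-\int_b^tg_n:n\in J\}$. Apply the subsequence property to $(g_n)_{n\in J}$ on $[b,t]$, obtaining $J'\subset J$. By \eqref{stable}, Lemma \ref{mono} and \eqref{ae},
\[
u(t)=u_{J'}(t)\le\mu\Big\{\int_b^tg_n(s)\,ds:n\in J'\Big\}\le\int_b^tw(s,u(s))\,ds.
\]
Thus $t\mapsto u(\min\{t,b'\})$ satisfies the inequality in the definition of a Kamke function on all of $[0,a]$. Hence $u=0$ on $[0,b']$. After finitely many steps, $u=0$ on $[0,a]$.

By the Arzel\`a--Ascoli theorem, a subsequence of $(x_n)_{n\in J}$ converges uniformly. Its limit is a solution, by \eqref{tonelli} and dominated convergence.
\end{proof}

\begin{remark}
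If $f$ is uniformly continuous, then $(g_n)$ is equicontinuous. Ordinary Riemann sums and \eqref{lip} then give \eqref{ineq} for this sequence in any $X$. So, provided $a\xi\le r$, the restriction to $[0,\min\{1,a\}]$ in \cite[Th.~7.3]{cc} is unnecessary in every Banach space.
\end{remark}

\section{Necessity of B-convexity and of the factor $2$}

In this section we construct continuous fields which satisfy \eqref{kamke} and have no solution. Without \eqref{kamke}, such fields were found by Dieudonn\'e \cite{di} in $c_0$ and by Godunov \cite{go} in every $X$. Ours are built from families of velocities which become more noncompact when they are averaged in time.

\begin{definition}
Let $\lambda$ be a convex premeasure and $\kappa>0$. For $n\ge0$, let $Y_n$ be a closed subspace of $X$ and let $v_n:[1,\infty)\times[0,1]\to B_{Y_n}$ be continuous. Put
\[
W_n=\overline{\operatorname{span}}\bigcup_{m\ne n}Y_m,\qquad|x|_n=\dist(x,W_n),\qquad D_{n,t}=\{v_n(\theta,t):\theta\ge1\}.
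\]
We call $(Y_n,v_n)$ a \emph{$\kappa$-system for $\lambda$} if $\lambda(B)\ge\kappa\int_0^1p$ whenever $p\ge0$ is bounded and measurable and $B\in\B$ contains a sequence $(x_l)$ such that
\begin{equation}\label{system}
\Big|x_l-\int_0^1p(s)v_n(\theta_l,s)\,ds\Big|_n\to0
\end{equation}
for some fixed $n$ and some $\theta_l\to\infty$.
\end{definition}

\begin{lemma}\label{profile}
Let $\gamma>1$. There are $q>1$, $C,\delta>0$ and a continuous function $p$ on $[0,1]$ with $0\le p(t)\le Ct^\delta$ such that the following holds. With $t_n=q^{-n}$ and $I_n=[t_{n+1},t_n]$, we have $p(t_n)=0$, $\int_{I_n}p>0$ and
\begin{equation}\label{growth}
tp(t)\le\gamma\max\Big\{\int_{I_{n+1}}p,\ \int_{t_{n+1}}^tp\Big\}\qquad(t\in I_n,\ n\ge0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $1<\eta<\gamma$. Choose $s_0\ge3$ such that $\eta s^\eta\le\gamma((s-1)^\eta-2^\eta)$ for $s\ge s_0$. Put $b=s_0^{-\eta}$, and choose $q>s_0$ with $b((q-1)^\eta-2^\eta)>q$. Let $p_0$ be continuous on $[1,q]$ and zero at both ends, with $0\le p_0(s)\le b\eta s^{\eta-1}$ and equality in the upper bound on $[2,q-1]$. Considering $s\le s_0$ and $s\ge s_0$ separately, we find
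\[
sp_0(s)\le\gamma\max\Big\{1,\int_1^sp_0\Big\},\qquad R:=\int_1^qp_0>q.
\]
Write $R=q^{1+\delta}$. Put $p(0)=0$ and $p(t)=t_{n+1}^\delta\,p_0(t/t_{n+1})$ on $I_n$. Then $\int_{I_n}p=R^{-n}$, and \eqref{growth} is the first inequality above, at $s=t/t_{n+1}$, multiplied by $R^{-n-1}$.
\end{proof}

\begin{lemma}\label{field}
Let $(Y_n,v_n)$ be a $\kappa$-system for $\lambda$, and let $\gamma,p,I_n$ be as in Lemma \ref{profile}. There is a bounded continuous $f:[0,1]\times X\to X$, with $f(0,\cdot)=0$, such that

i) $f(t,X)\subset p(t)\co(D_{n,t}\cup\{0\})$ for $t\in I_n$;

ii) $\kappa tp(t)\le\gamma\lambda(B)$ whenever $B\in\B$ and $f(t,B)$ is not relatively compact;

iii) the problem $x'=f(t,x)$, $x(0)=0$, has no solution on any interval $[0,b]$ with $b>0$.
\end{lemma}

\begin{proof}
During $I_n$, the field will read the parameter $\theta$ used during the preceding interval $I_{n+1}$ and raise it by at least one. For $t\in I_n$ put
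\[
y_n(\theta,t)=\int_{t_{n+1}}^tp(s)v_n(\theta,s)\,ds,\qquad z_n(\theta)=y_n(\theta,t_n),
\]
\[
\Theta_n(x)=\max\Big\{1,\ \sup_{\vartheta\ge1}\,(\vartheta+1)\big(1-\vartheta\,|x-z_{n+1}(\vartheta)|_{n+1}\big)\Big\}.
\]
For each $x$ we have $\liminf_{\vartheta\to\infty}|x-z_{n+1}(\vartheta)|_{n+1}>0$. Otherwise the definition of a $\kappa$-system would give $0=\lambda(\{x\})\ge\kappa\int_{I_{n+1}}p$. Therefore, on a neighborhood of $x$, the terms with large $\vartheta$ are negative, and the other terms have a common Lipschitz constant. So $\Theta_n$ is finite and continuous. It is also invariant under translations by $W_{n+1}$, and hence by $Y_n$.

For $t\in I_n$ define
\[
f(t,x)=p(t)\,\big(1-\theta\,|x-y_n(\theta,t)|_n\big)^+\,v_n(\theta,t),\qquad\text{where }\theta=\Theta_n(x).
\]
Since $\|f(t,x)\|\le p(t)$, and $p$ vanishes at $0$ and at each $t_n$, the function $f$ is well defined, bounded and continuous. Property i) is clear.

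To prove ii), let $t\in I_n$ and $B'=\{x\in B:f(t,x)\ne0\}$. If $\Theta_n$ is bounded on $B'$, then $f(t,B)$ is relatively compact, by the continuity of $v_n$. So there are $x_l\in B'$ with $\theta_l=\Theta_n(x_l)\to\infty$. Since $f(t,x_l)\neq0$, we have $|x_l-y_n(\theta_l,t)|_n<1/\theta_l$. Hence $\lambda(B)\ge\kappa\int_{t_{n+1}}^tp$. By the definition of $\Theta_n$, there are also $\vartheta_l\to\infty$ with $|x_l-z_{n+1}(\vartheta_l)|_{n+1}<1/\vartheta_l$ for large $l$. Hence $\lambda(B)\ge\kappa\int_{I_{n+1}}p$. Now ii) follows from \eqref{growth}.

To prove iii), suppose that $x$ is a solution on $[0,b]$, and consider only those $n$ with $t_n\le b$. For $t\in I_n$ we have $x(t)-x(t_{n+1})\in Y_n$. It follows that $\Theta_n(x(t))$ has a constant value $\theta_n$ on $I_n$, and that
\[
x(t_{n+1})=\sum_{m>n}\big(x(t_m)-x(t_{m+1})\big)\in W_n.
\]
Thus $d(t)=|x(t)-y_n(\theta_n,t)|_n$ vanishes at $t_{n+1}$, and for $t\in I_n$,
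\[
d(t)\le\int_{t_{n+1}}^t\|f(s,x(s))-p(s)v_n(\theta_n,s)\|\,ds\le\theta_n\int_{t_{n+1}}^tp(s)d(s)\,ds.
\]
By Gronwall's lemma $d=0$, so $|x(t_n)-z_n(\theta_n)|_n=0$. Using this with $n+1$ in place of $n$, we get
\[
\theta_n=\Theta_n(x(t_{n+1}))\ge\theta_{n+1}+1.
\]
This cannot hold for all large $n$, since every $\theta_n\ge1$.
\end{proof}

We now come to the main result of the section.

\begin{theorem}\label{equiv}
The following are equivalent.

i) $X$ is B-convex.

ii) Every convex MNC on $X$ has the subsequence property.

iii) Problem \eqref{cp} has a solution on $[0,a]$ whenever $f:[0,a]\times X\to X$ is bounded, continuous and satisfies \eqref{kamke} for a convex MNC and a Kamke function.

iv) Problem \eqref{cp} has a local solution whenever $f:[0,1]\times X\to X$ is bounded and continuous and, for some regular MNC $\mu$, $\mu(f(t,B))\le\mu(B)/t$ for all $t\in(0,1]$ and $B\in\B$.

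v) Problem \eqref{cp} has a local solution whenever $f:[0,1]\times X\to X$ is bounded and continuous and, for some convex MNC $\mu$, $\mu(f(t,B))\le\mu(B)$ for all $t\in[0,1]$ and $B\in\B$.
\end{theorem}

\begin{proof}
Theorems \ref{integral} and \ref{exist} give i)$\Rightarrow$ii)$\Rightarrow$iii), and iii) contains iv) and v). Suppose that $X$ is not B-convex. We construct one field which violates both iv) and v).

No closed subspace of finite codimension is B-convex, since its type would pass to $X$. Enumerate the pairs $(n,j)$ with $n\ge0$ and $j\ge1$. For each pair in turn choose a block $(e_{n,j,i})_{i=1}^j$ satisfying \eqref{l1}. As in Mazur's construction of basic sequences, take the $m$th block in the common kernel of finitely many functionals which $(1+\eps_m)$-norm the span of the earlier blocks, where $\prod(1+\eps_m)\le2$. On the span of all blocks, the partial sum projections have norm at most $2$, so the projection onto each block has norm at most $4$. Thus, for finite sums,
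\begin{equation}\label{blocks}
\Big\|\sum_{n,j,i}a_{n,j,i}e_{n,j,i}\Big\|\ge\frac18\max_{n,j}\sum_i|a_{n,j,i}|.
\end{equation}

Let $Y_n$ be the closed span of the blocks with first index $n$. Put $\Lambda(s)=(1-|s|)^+$ and
\[
u_{n,j}(t)=\sum_{i=1}^j\Lambda(2jt-2i+1)\,e_{n,j,i},\qquad v_n(\theta,t)=\sum_{j\ge1}\Lambda(\theta-j)\,u_{n,j}(t).
\]
Each $u_{n,j}(t)$ is a multiple of a single $e_{n,j,i}$, and $\|v_n\|\le1$. Define $\lambda$ by \eqref{lambda}, where $X_S$ is the closed span of all $u_{n,j}(t)$ with $t\in S$.

We show that $(Y_n,v_n)$ is a $\frac1{64}$-system for $\lambda$. Assume \eqref{system}, and denote the integral in it by $z_l$. Passing to a subsequence, we may assume that $\theta_{l+1}\ge\theta_l+2$. Choose integers $j_l$ with $|\theta_l-j_l|\le1/2$. The numbers $b_{j,i}=\int p(s)\Lambda(2js-2i+1)\,ds$ satisfy
\[
0\le b_{j,i}\le\frac{\|p\|_\infty}j,\qquad\lim_{j\to\infty}\sum_ib_{j,i}=\frac12\int p,
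\]
because the periodic functions $\sum_i\Lambda(2js-2i+1)$ tend weak$^*$ to their mean $1/2$.

In the block $(n,j_l)$, the coefficients of $z_l$ are at least $b_{j_l,i}/2$, while those of $z_{l'}$ vanish for $l'<l$. A finite combination of the generators of $X_S$ and $W_n$ has at most $|S|$ nonzero coefficients in this block. By \eqref{blocks},
\[
\dist(z_l-z_{l'},X_S+W_n)\ge\frac1{16}\Big(\sum_ib_{j_l,i}-\frac{|S|\,\|p\|_\infty}{j_l}\Big).
\]
Together with \eqref{system}, this gives $\|Q_S(x_l-x_{l'})\|\ge\frac1{32}\int p-o(1)$ as $l>l'\to\infty$. Hence $\beta(Q_SB)\ge\frac1{64}\int p$ for every $S$, as required.

Now take $f$ from Lemma \ref{field} with $\gamma=2$. It has no local solution starting at $0$. Since $f(t,X)\subset X_{\{t\}}$, we have $\lambda(f(t,B))=0$. Moreover, either $\beta(f(t,B))=0$, or
\[
\beta(f(t,B))\le p(t)\quad\text{and}\quad tp(t)\le128\,\lambda(B).
\]
Thus the regular MNC $\mu=\max\{128\lambda,\beta\}$ satisfies $\mu(f(t,B))\le\mu(B)/t$, and iv) fails.

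Finally, $p(t)^{1+1/\delta}\le C^{1/\delta}tp(t)$. So the convex MNC
\[
\mu=128\,C^{1/\delta}\lambda+\beta^{1+1/\delta}
\]
satisfies $\mu(f(t,B))\le\mu(B)$, and v) fails.
\end{proof}

The measures in this proof were made for the purpose. Our last theorem concerns the classical ones.

\begin{theorem}\label{kur}
Let $X$ contain an isomorphic copy of $c_0$, and let $c>0$. Then \eqref{cp} has a local solution for every bounded continuous $f:[0,1]\times X\to X$ satisfying
\[
\alpha(f(t,B))\le\frac ct\,\alpha(B)\qquad(0<t\le1,\ B\in\B)
\]
if and only if $c\le1/2$. For $X=\ell_\infty$, the same holds with $\beta$ in place of $\alpha$.
\end{theorem}

\begin{proof}
The case $c\le1/2$ is classical \cite{mh,he}. It follows from the proof of Theorem \ref{exist} with \eqref{heinz} in place of \eqref{ineq}, since $2cu/t$ is then a Kamke function. In $\ell_\infty$ we have $\alpha=2\beta$, because a set of diameter $d$ lies in a ball of radius $d/2$. It remains to treat $\alpha$ with $c>1/2$.

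Choose an integer $N\ge2$ and $\eps\in(0,1)$ such that $\kappa=(1-\eps)(2-1/N)$ satisfies $c\kappa>1$. We shall construct a $\kappa$-system for $\alpha$ with $\alpha(D_{n,t})\le1$ for all $n$ and $t$. Lemma \ref{field} with $\gamma=c\kappa$ then finishes the proof: if $f(t,B)$ is not relatively compact, then $\alpha(f(t,B))\le p(t)\le c\alpha(B)/t$.

Let $d_j(t)=\lfloor N^jt\rfloor\bmod N$ be the $j$th digit of $t$ in base $N$. In $c_0$, put
\[
u_j(t)=e_j-\sum_{i<j,\ d_i(t)\ne d_j(t)}e_i.
\]
If $i<j$ and $d_i(t)=d_j(t)$, then $\|u_i(t)-u_j(t)\|=1$. So $U_t=\{u_j(t):j\ge1\}$ is a union of $N$ sets of diameter at most $1$, and $\alpha(U_t)\le1$.

Choose continuous functions $\zeta_j:[0,1]\to[0,1]$ which vanish at the multiples of $N^{-j}$ and have integral at least $1-1/j$. Then $\zeta_ju_j$ is continuous. With $h(s)=\min\{1,(2-2|s|)^+\}$, define a continuous map into $c_0\oplus_\infty c_0$ by
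\[
v(\theta,t)=\Big(\sum_{j\text{ even}}h(\theta-j)\zeta_j(t)u_j(t),\ \sum_{j\text{ odd}}h(\theta-j)\zeta_j(t)u_j(t)\Big).
\]
Each sum has at most one nonzero term. So $\|v\|\le1$, and $\{v(\theta,t):\theta\ge1\}$ lies in the Cartesian square of $\co(U_t\cup\{0\})$. Its Kuratowski measure is therefore at most $1$.

Let $p\ge0$ be bounded and measurable, and let $p_i$ be obtained by averaging $p$ over the $N$-adic intervals of length $N^{-i}$. Then $\|p-p_i\|_1\to0$. For $j>i$, the set $\{d_i=d_j\}$ occupies the fraction $1/N$ of each of these intervals. Hence the $i$th coordinate of $\int p\,(\zeta_iu_i-\zeta_ju_j)$ is
\[
\int p\,\big(\zeta_i+\zeta_j\chi_{\{d_i\ne d_j\}}\big)\ge\Big(2-\frac1N\Big)\int p-\|p-p_i\|_1-\frac{2\|p\|_\infty}i.
\]
Given $\theta_l\to\infty$, pass to a subsequence for which $|\theta_l-j_l|\le1/2$, with strictly increasing integers $j_l$ of one parity. The corresponding component of $v(\theta_l,\cdot)$ is $\zeta_{j_l}u_{j_l}$. Therefore, as $l>l'\to\infty$,
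\begin{equation}\label{sep}
\Big\|\int p(s)\big(v(\theta_l,s)-v(\theta_{l'},s)\big)\,ds\Big\|\ge\Big(2-\frac1N\Big)\int p-o(1).
\end{equation}

Regard $c_0$ as the $c_0$-sum of countably many copies of $c_0\oplus_\infty c_0$. By James's distortion theorem \cite{ja}, there is a linear map $T:c_0\to X$ with $(1-\eps)\|y\|\le\|Ty\|\le\|y\|$. Let $Y_n$ be the image of the $n$th copy, and let $v_n$ be the image of $v$ placed in that copy. Then $\alpha(D_{n,t})\le1$, and $|Ty|_n\ge(1-\eps)\|y\|$ for $y$ in the $n$th copy. If $(x_l)\subset B$ satisfies \eqref{system}, then \eqref{sep} gives $\|x_l-x_{l'}\|\ge\kappa\int p-o(1)$ along a subsequence. Hence $\alpha(B)\ge\kappa\int p$.
\end{proof}

\begin{remark}
The singularity of $cu/t$ is not essential. Since $\|f(t,x)\|\le Ct^\delta$, the field with $c=1$ also satisfies \eqref{kamke} for $\alpha$ and the continuous Kamke function $\min\{u/t,2Ct^\delta\}$. The examples also show that the separability hypothesis of \cite[Th.~7.4]{cc} must be understood as a condition on the image of an equicontinuous set under $f$, and that it cannot be omitted.
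\end{remark}

\begin{remark}
In $\ell_1$, a regular MNC and a linear Kamke function can be had together. In the proof of Theorem \ref{equiv}, let $(e_{n,j,i})$ be the unit vector basis. Let $P_n$ be the coordinate projection onto $Y_n$, and let $R_m=\mathrm{id}-\sum_{n\le m}P_n$. Then
\[
\mu(B)=\max\Big\{128\lambda(B),\ \sup_nt_{n+1}\beta(P_nB),\ \lim_m\beta(R_mB)\Big\}
\]
is a regular premeasure. It is an MNC because $\beta(B)\le\sum_{n\le m}\beta(P_nB)+\beta(R_mB)$. For $t\in I_n$, either $\mu(f(t,B))=0$ or $\mu(f(t,B))\le t_{n+1}p(t)\le\mu(B)$. We do not know whether this combination is possible in every space that is not B-convex.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bg} J. Bana\'s and K. Goebel, \emph{Measures of Noncompactness in Banach Spaces}, Marcel Dekker, New York, 1980.

\bibitem{be} A. Beck, A convexity condition in Banach spaces and the strong law of large numbers, Proc. Amer. Math. Soc. 13 (1962), 329--334.

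\bibitem{cc} X. Chen and L. Cheng, Representation of measures of noncompactness and its applications related to an initial-value problem in Banach spaces, arXiv:2103.07071.

\bibitem{ccs} L. Cheng, Q. Cheng, Q. Shen, K. Tu and W. Zhang, A new approach to measures of noncompactness of Banach spaces, Studia Math. 240 (2018), 21--45.

\bibitem{ckt} P. Cheridito, M. Kupper and L. Tangpi, Representation of increasing convex functionals with countably additive measures, arXiv:1502.05763.

\bibitem{di} J. Dieudonn\'e, Deux exemples singuliers d'\'equations diff\'erentielles, Acta Sci. Math. (Szeged) 12 (1950), 38--40.

\bibitem{fs} H. F\"ollmer and A. Schied, Convex measures of risk and trading constraints, Finance Stoch. 6 (2002), 429--447.

\bibitem{go} A. N. Godunov, Peano's theorem in Banach spaces, Funct. Anal. Appl. 9 (1975), 53--55.

\bibitem{gr} K. Goebel and W. Rzymowski, An existence theorem for the equation $x'=f(t,x)$ in Banach space, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 18 (1970), 367--370.

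\bibitem{he} H.-P. Heinz, On the behaviour of measures of noncompactness with respect to differentiation and integration of vector-valued functions, Nonlinear Anal. 7 (1983), 1351--1371.

\bibitem{ho} L. H\"ormander, Sur la fonction d'appui des ensembles convexes dans un espace localement convexe, Ark. Mat. 3 (1955), 181--186.

\bibitem{ja} R. C. James, Uniformly non-square Banach spaces, Ann. of Math. 80 (1964), 542--550.

\bibitem{ks} M. Kunze and G. Schl\"uchtermann, Strongly generated Banach spaces and measures of noncompactness, Math. Nachr. 191 (1998), 197--214.

\bibitem{lt} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\bibitem{mn} J. Mallet-Paret and R. D. Nussbaum, Inequivalent measures of noncompactness, Ann. Mat. Pura Appl. 190 (2011), 453--488.

\bibitem{mh} H. M\"onch and G.-F. von Harten, On the Cauchy problem for ordinary differential equations in Banach spaces, Arch. Math. 39 (1982), 153--160.

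\bibitem{pi} G. Pisier, Sur les espaces de Banach qui ne contiennent pas uniform\'ement de $\ell^1_n$, C. R. Acad. Sci. Paris S\'er. A 277 (1973), 991--994.

\end{thebibliography}

\end{document}
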